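\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\QJac}{\mathsf{QJac}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\phi}{\varphi}

\title{Genus two curves and a Kaneko--Zagier equation\\ for Siegel modular forms}
\author{Claude}
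\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lift the Kaneko--Zagier equation for Jacobi forms of van Ittersum, Oberdieck and Pixton to the Siegel upper half-space of genus two.
All Fourier--Jacobi coefficients of the solutions of the first and second kind are quasi-Jacobi forms; the leading coefficients give back the two known theorems.
We then determine every deformation of the Jacobi equation with this property.
The deformations are given by a closed formula with one free parameter for each positive index.
Up to rescaling, the theta function is the only Jacobi form of weight~$-1$ which leads to such equations.
\end{abstract}

\section{Introduction}
\subsection{Jacobi forms}
The differential equation of Kaneko and Zagier \cite{KZ} can be written as
\[ D_\tau^2 \psi = m^2\, \frac{D_\tau^2 g}{g}\, \psi, \qquad g = \eta(\tau)^{-2}, \]
where $q=e^{2\pi i\tau}$ and $D_\tau = q\frac{d}{dq}$. It has modular solutions for infinitely many~$m$.
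Motivated by curve counting on K3 surfaces, van Ittersum, Oberdieck and Pixton \cite{IOP} replaced $g$ by
\[ \Theta(z) = (p^{1/2}-p^{-1/2})\prod_{n\geq 1}\frac{(1-pq^n)(1-p^{-1}q^n)}{(1-q^n)^2}, \qquad p=e^z. \]
The potential of the equation is then
\begin{equation}\label{eq:F}
F = \frac{D_\tau^2\Theta}{\Theta} = -\sum_{n,d\geq 1} n^3 (p^d-2+p^{-d})\,q^{nd}.
\end{equation}
For $m,n\in\BZ$ they consider the series determined by
\begin{alignat*}{2}
D_\tau^2\phi_m &= m^2F\phi_m, & \phi_m &= p^{m/2}-p^{-m/2}+O(q),\\
D_\tau\phi_{m,n} &= mnF\phi_m\phi_n + D_\tau\phi_m\, D_\tau\phi_n, \qquad & \phi_{m,n} &= O(q).
\end{alignat*}
Let $\QJac_{k,\mu}$ be the space of quasi-Jacobi forms of weight $k$ and index $\mu$. Their main results \cite[Thms.~1.2 and 1.3]{IOP} are
\begin{gather}
\phi_m = \Res_{x=0}\left(\frac{\Theta(x+z)}{\Theta(x)}\right)^m \in \QJac_{-1,m/2} \qquad (m\geq 0), \label{eq:IOP1}\\
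\phi_{m,n}-|n|\delta_{m+n,0}\in\QJac_{0,(|m|+|n|)/2}. \label{eq:IOP2}
\end{gather}

We show that \eqref{eq:IOP1} and \eqref{eq:IOP2} are the leading terms of statements in genus two, and we find all deformations of $F$ for which the solutions remain quasi-Jacobi. By a \emph{Fourier--Jacobi series} of weight $\kappa$ and index $\mu$ we mean a formal series
\[ \sum_{k\geq 0} f_k(z,\tau)\,t^k \]
in which $f_k$ is a meromorphic quasi-Jacobi form of weight $\kappa$ and index $\mu+k$, see Section~\ref{subsec:QJ}. It is \emph{holomorphic} if $f_k\in\QJac_{\kappa,\mu+k}$ for all $k$.

\subsection{A Kaneko--Zagier equation in genus two}
Write $\Theta^2=\sum_{n,r} b(4n-r^2)q^np^r$, so that $b(-1)=1$, $b(0)=-2$ and $b(d)=0$ for $d<-1$. Set
\[ \BF = -\sum_{n\geq 1}\sum_{k\geq 0}\sum_{r\in\BZ} n^3\, b(4nk-r^2)\,\frac{q^np^rt^k}{1-q^np^rt^k}. \]
At $t=0$ this is $F$. Up to sign, $\BF$ is the third $\tau$-derivative of the Maass lift of $\Theta^2$. (Maass lifts of multiples of $\Theta^2$ also appear as curve counting potentials of the banana manifold \cite{Bryan}.) For $m\neq 0$ let $\Phi_m\in\BQ[p^{\pm 1/2}][[q,t]]$ be the unique series with
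\begin{equation}\label{eq:dif}
D_\tau^2\Phi_m = m^2\,\BF\,\Phi_m, \qquad \Phi_m = \frac{p^{m/2}-p^{-m/2}}{1-t^{|m|}}+O(q).
\end{equation}
Clearly $\Phi_{-m}=-\Phi_m$.

\begin{thm}\label{thm:first}
For all $m\geq 1$,
\[ \Phi_m = -m\,\Res_{x=0}\Coeff_{w^m}\log\left(\sum_{n\in\BZ}(-1)^n\,t^{n(n-1)/2}\,w^n\,\frac{\Theta(x+nz)}{\Theta(x)}\right), \]
where the logarithm is expanded as a power series in $w$ and $t/w$. The series $\Phi_m$ is a holomorphic Fourier--Jacobi series of weight $-1$ and index $m/2$.
\end{thm}

At $t=0$ only the terms $n=0,1$ survive and we recover \eqref{eq:IOP1}. The proof does not use \eqref{eq:IOP1}, and it needs no computer calculation.

The potential $\BF$ has a geometric meaning. Let $t=e^{2\pi i\sigma}$, and let $C$ be a curve of genus two with period matrix
\[ \Omega=\begin{pmatrix}\tau & z/2\pi i\\ z/2\pi i&\sigma\end{pmatrix}. \]
Let $dx,dy$ be the holomorphic differentials on $C$ with periods $2\pi i\,(\mathrm{Id},\Omega)$. There is a unique binary sextic $S=S_\Omega$ such that $C$ has the model
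\begin{equation}\label{eq:model}
Y^2=4S(1,u),\qquad dx=\frac{du}{Y},\qquad dy=\frac{u\,du}{Y}.
\end{equation}
By Cl\'ery, Faber and van der Geer \cite[Sec.~6]{CFG}, $S$ is a constant multiple of the meromorphic Siegel modular form $\chi_{6,3}/\chi_5$ of weight $\mathrm{Sym}^6\otimes\det^{-2}$. Here $\chi_{6,3}$ is the product of the gradients of the six odd theta functions, and $\chi_5$ is the product of the ten even theta constants.

\begin{prop}\label{prop:sextic}
The series $\BF$ is the Fourier expansion of $S(1,0)$.
\end{prop}

Varying $\tau$ with $z$ and $\sigma$ fixed preserves the periods of $dy$. In McMullen's work \cite{McM} the same theta quotient describes the flat structure on such isoperiodic families. Our derivation of the differential equation is a variational argument of Rauch type, as in the theory of Hurwitz Frobenius manifolds \cite[Lecture~5]{Dub}. For the differential equations of twisted periods in genus one see \cite{MW,GP}.

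\subsection{Solutions of the second kind}
For $m,n\neq 0$ define $\Phi_{m,n}$ by
\begin{equation}\label{eq:dif2}
D_\tau\Phi_{m,n}=mn\,\BF\,\Phi_m\Phi_n+D_\tau\Phi_m\,D_\tau\Phi_n,\qquad \Phi_{m,n}=O(q).
\end{equation}

\begin{thm}\label{thm:second}
For all $m,n\neq 0$ the series
\[ \Phi_{m,n}-\frac{|n|}{1-t^{|n|}}\,\delta_{m+n,0} \]
is a holomorphic Fourier--Jacobi series of weight $0$ and index $\frac12(|m|+|n|)$.
\end{thm}

We obtain this from a result for a much larger family of potentials.

\subsection{All deformations of the Jacobi equation}
Let $\bc=(c_1,c_2,\ldots)$ be any sequence of complex numbers. Consider the column vector $\phi=(\phi_m)_{m\geq 1}$, the matrices
\[ M=\Big(\tfrac12\big(\phi_{m,n}-\phi_{m,-n}+m\,\delta_{m,n}\big)\Big)_{m,n\geq 1},\qquad \Lambda=\diag\Big(\frac{2c_mt^m}{m}\Big)_{m\geq 1}, \]
and the series $s=\phi^{\top}\Lambda(1-M\Lambda)^{-1}\phi=O(t)$. We define a potential $F^\bc=F+O(t)$ by a formal change of the modular variable:
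\begin{equation}\label{eq:Fc}
F^\bc\Big(z,\ \tau+\frac{s}{2\pi i},\ t\Big)=\frac{F(z,\tau)}{(1+D_\tau s)^2}.
\end{equation}
Let $\Phi^\bc_m$ and $\Phi^\bc_{m,n}$ be defined by \eqref{eq:dif} and \eqref{eq:dif2}, with $\BF$ replaced by $F^\bc$ and $1-t^{|m|}$ replaced by $1-c_{|m|}t^{|m|}$.

\begin{thm}\label{thm:family}\leavevmode
\begin{enumerate}
\item[\upshape(a)] For every $\bc$, the potential $F^\bc$ is a Fourier--Jacobi series of weight $4$ and index $0$. For all $m,n\neq 0$ the series
\[ \Phi^\bc_m\qquad\text{and}\qquad\Phi^\bc_{m,n}-\frac{|n|}{1-c_{|n|}t^{|n|}}\,\delta_{m+n,0} \]
are holomorphic Fourier--Jacobi series, of weights $-1$ and $0$ and of indices $\frac12|m|$ and $\frac12(|m|+|n|)$.
\item[\upshape(b)] Conversely, let $H=F+O(t)$ be a Fourier--Jacobi series of weight $4$ and index $0$. Suppose that for infinitely many integers $m$ a non-zero Fourier--Jacobi series solves $D_\tau^2\psi=m^2H\psi$. Then $H=F^\bc$ for a unique $\bc$.
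\item[\upshape(c)] We have $\BF=F^{(1,1,1,\ldots)}$.
\end{enumerate}
\end{thm}

The transformation \eqref{eq:Fc} is an infinite rank form of the double commutation (binary Darboux) method for Sturm--Liouville equations, see \cite{GT} and also \cite{YYR}. It preserves quasi-Jacobi forms because of \eqref{eq:IOP2}. Most of the work lies in part (b). Its hypothesis allows poles and does not mention the equation of the second kind, so holomorphy and the statement on $\Phi^\bc_{m,n}$ come for free.

\subsection{Other Jacobi forms}
In \cite[Sec.~5.1]{IOP} an equation of Kaneko--Zagier type is attached to every meromorphic Jacobi form $g$ of weight $-1$. For the full Jacobi group we decide which of these equations, and which of their deformations, have quasi-Jacobi solutions for all $m$.

\begin{thm}\label{thm:all}
Let $g=g_0+g_1t+\cdots$ be a Fourier--Jacobi series of weight $-1$, where $g_0$ is a non-zero meromorphic Jacobi form. The following are equivalent.
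\begin{enumerate}
\item[\upshape(i)] For every $m\geq 1$ a non-zero Fourier--Jacobi series solves $D_\tau^2\psi=m^2\,\frac{D_\tau^2g}{g}\,\psi$.
\item[\upshape(ii)] The same holds for infinitely many $m\geq 1$, including $m=2$.
\item[\upshape(iii)] The series $g$ is a constant multiple of $\Phi^\bc_1(\ell z,\tau,t^{\ell^2})$ for some $\bc$ and some integer $\ell\geq 1$.
\end{enumerate}
\end{thm}

We do not treat congruence subgroups, or leading terms $g_0$ which are only quasi-Jacobi. For the modular solutions of the classical equation see \cite{KK,ST}. A different type of Kaneko--Zagier equation for Jacobi forms, built from the heat operator, is studied in \cite{AG}.

\section{Preliminaries}
\subsection{Quasi-Jacobi forms}\label{subsec:QJ}
We recall the following from \cite[Sec.~2]{IOP}. Let $D_z=\frac{d}{dz}$ and $\A=D_z\Theta/\Theta$, let $\wp$ be the Weierstrass function of the lattice $\Gamma_\tau=2\pi i(\BZ+\tau\BZ)$, and let $G_k$ be the Eisenstein series, normalized by
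\[ \Theta(z)=z\exp\Big(-2\sum_{k\geq 2}G_k\frac{z^k}{k!}\Big). \]
The ring $\CR=\BC[\Theta,\A,G_2,\wp,\wp',G_4]$ is a free polynomial ring, stable under $D_\tau$ and $D_z$. The generators have weights $-1,1,2,2,3,4$. The index of $\Theta$ is $\frac12$, and the other five generators generate the subring $\CR_0$ of index $0$. The ring $\QJac$ consists of the elements of $\CR$ which are holomorphic on $\BC\times\BH$. The formal partial derivatives $\partial_\A$ and $\partial_{G_2}$ satisfy
\begin{equation}\label{eq:comm}
[\partial_{G_2},D_\tau]=-2\wt,\quad [\partial_\A,D_z]=2\ind,\quad [\partial_{G_2},D_z]=-2\partial_\A,\quad [\partial_\A,D_\tau]=D_z,
\end{equation}
where $\wt$ and $\ind$ multiply by the weight and the index.

A \emph{meromorphic quasi-Jacobi form} is a quotient of two elements of $\CR$ which are homogeneous in weight and index. It is a \emph{meromorphic Jacobi form} if it involves neither $\A$ nor $G_2$. We often write $\dot f=D_\tau f$.

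For $n\neq 0$ the function $\Theta(nz)$ is a Jacobi form of weight $-1$ and index $n^2/2$, and $\Theta(x+nz)=e^{(x/n)D_z}\Theta(nz)$. Hence the coefficient of $x^j$ in $\Theta(x+nz)$ lies in $\QJac_{j-1,n^2/2}$, and \eqref{eq:comm} gives
\begin{equation}\label{eq:anomTheta}
\partial_\A\Theta(x+nz)=nx\,\Theta(x+nz),\qquad \partial_{G_2}\Theta(x+nz)=-x^2\,\Theta(x+nz).
\end{equation}
These statements hold for $n=0$ as well. By \eqref{eq:comm} we also have
\begin{equation}\label{eq:Bol}
\partial_{G_2}D_\tau^{j}f=D_\tau^{j}\partial_{G_2}f\qquad\text{if $f$ has weight $1-j$}.
\end{equation}

\subsection{Shifted Fourier expansions}
Let $a$ be a variable. For a meromorphic quasi-Jacobi form $f$ of index $\mu$, let $f^{(a)}$ be obtained by substituting $\A+a$ for $\A$. If $a$ and $\mu$ are integers, the transformation law of $\Theta$ gives
\begin{equation}\label{eq:shift}
f^{(a)}(z)=(p^{-2a}q^{a^2})^{\mu}\,f(z-2\pi i a\tau).
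\end{equation}
Conjugating $D_\tau$ by $e^{a\partial_\A}$ and using \eqref{eq:comm}, we find
\begin{equation}\label{eq:delta}
(D_\tau f)^{(a)}=\delta f^{(a)},\qquad \delta:=D_\tau+aD_z+a^2\ind.
\end{equation}

We expand $f^{(a)}$ in $q$, and then expand the coefficients, which are rational in $a$ and $p^{1/2}$, at $p=\infty$. This gives an element of $\BC(a)((p^{-1/2}))((q))$. Its \emph{leading term} is found by first minimizing the exponent of $q$ and then maximizing that of $p$. The derivation $\delta$ multiplies a monomial $q^np^r$ of index $\mu$ by $n+ra+\mu a^2$. If $f\in\CR$, all coefficients of $f^{(a)}$ are polynomials in $a$.

\begin{lemma}\label{lem:basic}
Let $f$ be a meromorphic quasi-Jacobi form.
\begin{enumerate}
\item[\upshape(a)] If $f^{(a)}\in\BC(a)$, or if $D_\tau f=0$, then $f\in\BC$.
\item[\upshape(b)] If $D_\tau^2f=m^2F(\ell z)f$ with $m,\ell\geq 1$, then $f\in\BC\,\phi_m(\ell z)$.
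\item[\upshape(c)] Let $P\in\CR_0$ be a homogeneous irreducible polynomial which involves $\A$. If $f$ has a pole of order $e\geq 1$ along $P$, then $D_\tau f$ has a pole of order $e+1$ along $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $f=f_1/f_2$ with $f_i\in\CR$, and $f^{(a)}=b_1/b_2$ with coprime $b_i\in\BC[a]$. Setting $a=0$ in $b_2f_1^{(a)}=b_1f_2^{(a)}$ gives the first claim. The second follows since the kernel of $\delta$ is $\BC(a)$.

(b) The Wronskian of $f$ and $\phi_m(\ell z)$ is a constant $\kappa$ by (a). So $D_\tau(f/\phi_m(\ell z))=\kappa/\phi_m(\ell z)^2$. The coefficient of $q^0$ shows $\kappa=0$, and we apply (a) again.

(c) It suffices to show that $P$ does not divide $D_\tau P$. Otherwise
\[ D_\tau P=(\lambda_1\A^2+\lambda_2\wp+\lambda_3G_2)P \]
with $\lambda_i\in\BC$. In index $0$ the operator $\delta$ raises the degree in $a$ by at most one, so $\lambda_1=0$. The operator $D_\tau$ does not lower the order at $z=0$, so $\lambda_2=0$. Since $D_\tau\log\eta=-G_2$, the series $\eta^{\lambda_3}P^{(a)}$ is then killed by $\delta$. Hence $P$ is independent of $z$. By \eqref{eq:shift} it does not involve $\A$, a contradiction.
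\end{proof}

\subsection{Squares of solutions}
Let a dot denote any derivation, and let $\ddot\chi=k^2H\chi$ and $\ddot\psi=m^2H\psi$ with non-zero constants $k,m$. The square $W=\chi^2$ satisfies
\begin{equation}\label{eq:square}
\dddot W=2k^2(2H\dot W+\dot HW),
\end{equation}
and similarly for $V=\psi^2$. Thus $k^{-2}V\dddot W+m^{-2}W\dddot V$ is the derivative of $4HVW$. Also $V\dddot W+W\dddot V$ is the derivative of $V\ddot W-\dot V\dot W+\ddot VW$. For $m^2\neq k^2$ we conclude that
\begin{equation}\label{eq:J}
V\dddot W=\dot J,\qquad J=\frac{k^2}{m^2-k^2}\big(4m^2HVW-V\ddot W+\dot V\dot W-\ddot VW\big).
\end{equation}

\section{The differential equation in genus two}
In this section $\Phi_m$ denotes the residue in Theorem~\ref{thm:first}. We show that these series parametrize the theta divisor, deduce a differential equation with potential $S(1,0)$, and identify this potential with $\BF$.

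\subsection{The theta divisor}
Consider the function
\[ \theta(x,y)=\sum_{n\in\BZ}(-1)^nt^{n(n-1)/2}e^{ny}\,\Theta(x+nz). \]
By the Jacobi triple product,
\begin{equation}\label{eq:theta}
\theta(x,y)=-\frac{q^{1/8}e^{-x/2}}{\eta^3}\sum_{l,n\in\BZ}(-1)^{l+n}q^{l(l-1)/2}\,p^{ln}\,t^{n(n-1)/2}\,e^{lx+n(y-z/2)}.
\end{equation}
So its zero set is a translate of the theta divisor of $\Omega$. The zero set is invariant under the lattice $\Gamma_\Omega$ spanned by
\[ (2\pi i,0),\quad(0,2\pi i),\quad(2\pi i\tau,z),\quad(z,2\pi i\sigma), \]
and, as one sees from $n\mapsto -n$, under $\iota(x,y)=(-x,2\pi i\sigma-y)$. Away from the zeros of the Igusa cusp form
\[ \chi_{10}=\eta^{24}\Theta^2\,t+O(t^2)=qt\,\big(p-2+p^{-1}+O(q,t)\big), \]
its quotient by $\Gamma_\Omega$ is the smooth curve $C$, and $\iota$ is the hyperelliptic involution.

By \eqref{eq:model} the sextic is characterized by
\begin{equation}\label{eq:wronski}
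4S(x',y')=(x'y''-x''y')^2,
\end{equation}
where the primes denote derivatives in any local coordinate on $C$. It is holomorphic in $\Omega$ where $\chi_{10}\neq 0$. The right side of \eqref{eq:wronski} is invariant under affine changes of $(x,y)$ of determinant $\pm1$. Hence the symmetry of \eqref{eq:theta} gives
\begin{equation}\label{eq:swap}
S_{\tau,z,\sigma}(v_1,v_2)=S_{\sigma,z,\tau}(v_2,v_1).
\end{equation}
For $a\in\BZ$ let $\Omega'$ be obtained from $\Omega$ by $z\mapsto z-2\pi ia\tau$ and $t\mapsto tp^{-2a}q^{a^2}$. The transformation law of $\Theta$ shows $\theta_{\Omega'}(x,y)=\theta_\Omega(x,y+ax+\mathrm{const})$, and therefore
\begin{equation}\label{eq:shear}
S_{\Omega'}(1,0)=S_\Omega(1,a).
\end{equation}
In particular, $S(1,0)$ does not vanish identically.

\begin{prop}\label{prop:wave}
Fix $z$ and $\sigma$. Every local solution $x=X(y,\tau)$ of $\theta(x,y)=0$ satisfies
\[ D_\tau^2X=S(1,0)\,\partial_y^2X. \]
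\end{prop}
\begin{proof}
By continuity we may assume $S(1,0)\neq 0$. Then $dy$ has two simple zeros $P$ and $\iota P$ on $C$. A translation in $\Gamma_\Omega$ changes $y$ by a constant independent of $\tau$, and changes $x$ by an affine function of $\tau$. Hence $D_\tau^2X$ and $\partial_y^2X$ are meromorphic functions on $C$. They are odd under $\iota$ and have poles only at $P$ and $\iota P$.

Near $P$ write $y=y_0(\tau)+v^2$ and $X=\rho(v,\tau)$, where $v$ is a local coordinate and $\rho$ is holomorphic. Let dots denote $D_\tau$ at fixed $v$. Then $\partial_y=\frac1{2v}\partial_v$ and
\[ D_\tau^2X-\dot y_0^2\,\partial_y^2X=\ddot\rho-2\dot y_0\,\partial_y\dot\rho-\ddot y_0\,\partial_y\rho. \]
The right side has at most a simple pole at $P$. The left side is odd, so the same holds at $\iota P$. Multiplying by $dy$ gives an $\iota$-invariant holomorphic differential on $C$, which must vanish. Thus $D_\tau^2X=\dot y_0^2\,\partial_y^2X$.

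At $P$ we have $\theta=\partial_x\theta=0$, so the heat equation for $\eta^3\Theta$ gives $D_\tau\theta=\frac12\partial_x^2\theta$ there. Hence
\[ \dot y_0=-\frac{D_\tau\theta}{\partial_y\theta}=-\frac{\partial_x^2\theta}{2\,\partial_y\theta}=\frac12\,\frac{d^2y}{dx^2}(P). \]
Using $x$ as the local coordinate in \eqref{eq:wronski} we get $\dot y_0^2=S(1,0)$.
\end{proof}

\subsection{An inversion formula}
Put $w=e^y$ and $\tilde w=t/w$, so that
\[ \theta=\sum_{n\in\BZ}(-1)^nw^{n(n+1)/2}\,\tilde w^{n(n-1)/2}\,\Theta(x+nz). \]
This is holomorphic near $x=w=\tilde w=0$ and equals $\Theta(x)$ for $w=\tilde w=0$. It therefore has a unique small zero $x=\xi(w,\tilde w)$, which is a convergent power series.

\begin{lemma}\label{lem:inversion}
We have
\[ \xi=\sum_{m\geq 1}\frac{\Phi_m}{m}\,(w^m-\tilde w^m). \]
Each $\Phi_m$ is a holomorphic Fourier--Jacobi series of weight $-1$ and index $m/2$. It is killed by $\partial_{G_2}$ and has the constant term in \eqref{eq:dif}.
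\end{lemma}
\begin{proof}
Integrating over a small circle around $x=0$ we find
\[ \xi=\frac1{2\pi i}\oint x\,d\log\frac{\theta}{\Theta(x)}=-\frac1{2\pi i}\oint\log\frac{\theta}{\Theta(x)}\,dx. \]
Hence the terms $w^i\tilde w^j$ of $\xi$ with $i-j=m>0$ add up to $\Phi_mw^m/m$. The involution $\iota$ gives $\xi(\tilde w,w)=-\xi(w,\tilde w)$, and the formula follows.

The coefficient of $x^j$ in $\Theta(x+nz)/\Theta(x)$ lies in $\QJac_{j,n^2/2}$ and is killed by $\partial_{G_2}$, by \eqref{eq:anomTheta}. This quotient appears with a monomial of total degree $n^2$ in $w,\tilde w$. So the coefficient of $w^{m+k}\tilde w^k=w^mt^k$ in $\xi$ lies in $\QJac_{-1,m/2+k}$ and is killed by $\partial_{G_2}$.

At $q=0$ the triple product gives $\theta=e^{x/2}\,\Pi(p^{1/2}w)-e^{-x/2}\,\Pi(p^{-1/2}w)$, where
\[ \Pi(w)=\prod_{n\geq 0}(1-t^nw)(1-t^{n+1}/w)(1-t^{n+1}). \]
Therefore
\[ \xi|_{q=0}=\log\frac{\Pi(p^{-1/2}w)}{\Pi(p^{1/2}w)}=\sum_{m\geq 1}\frac{p^{m/2}-p^{-m/2}}{m(1-t^m)}\,(w^m-\tilde w^m).\qedhere \]
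\end{proof}

\subsection{Proof of Theorem~\ref{thm:first} and Proposition~\ref{prop:sextic}}
Let $z\notin\Gamma_\tau$ and let $t$ be small. We apply Proposition~\ref{prop:wave} to $X=\xi(e^y,te^{-y})$ and compare coefficients of $e^{my}$. This gives
\[ D_\tau^2\Phi_m=m^2S(1,0)\,\Phi_m. \]
In view of Lemma~\ref{lem:inversion}, it remains to prove $S(1,0)=\BF$. We use the symmetry between $q$ and $t$, following an idea of Aoki \cite{Aoki}.

Since $\Phi_1=\Theta+O(t)$, the case $m=1$ shows that $S(1,0)=\sum_kH_kt^k$, where $H_0=F$ and $H_k\in\Theta^{2k}\CR_0$ has weight $4$. By \eqref{eq:Bol} we have $\partial_{G_2}H_k=0$. Equations \eqref{eq:shift} and \eqref{eq:shear} give
\begin{equation}\label{eq:Sa}
S(1,a)=\sum_{k\geq 0}H_k^{(a)}t^k
\end{equation}
for every integer $a$. As $S(1,a)$ has degree at most $6$ in $a$, this holds identically in $a$. For fixed $z\notin2\pi i\BZ$ the sextic is holomorphic on a product of small punctured discs in $q$ and $t$. So we may expand it in both variables and apply \eqref{eq:swap} to the expansion.

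On the other side, write $\BF=\sum_kF_kt^k$. For $(n,k)\neq(0,0)$ put
\[ B(n,r,k)=\sum_{d\mid(n,r,k)}d^{-3}\,b\big((4nk-r^2)/d^2\big). \]
For $k\geq 1$ the series $\sum_{n\geq 0,r}B(n,r,k)q^np^r$ is the image $\Theta^2|V_k$ of $\Theta^2$ under the Hecke operator $V_k$. It is a weak Jacobi form of weight $-2$ and index $k$, see \cite[\S4]{EZ}. By the definition of $\BF$ we have $F_k=-D_\tau^3(\Theta^2|V_k)$. Hence $F_k\in\QJac_{4,k}$, and $\partial_{G_2}F_k=0$ by \eqref{eq:Bol}. We claim that
\begin{equation}\label{eq:Fa}
\Coeff_{q^n}F_k^{(a)}=-\sum_rB(n,r,k)\,(n+ra+ka^2)^3\,p^r\qquad\text{for all }(n,k)\neq(0,0).
\end{equation}
For $k\geq 1$ this is \eqref{eq:delta}. For $k=0$ let $\Li_0(u)=u/(1-u)$, so that \eqref{eq:F} reads
\[ F=-\sum_{n\geq 1}n^3\big(\Li_0(q^np)-2\Li_0(q^n)+\Li_0(q^n/p)\big). \]
For a positive integer $a$ we substitute $p\mapsto pq^{-a}$ and use $\Li_0(1/u)=-1-\Li_0(u)$. Up to a term independent of $q$ the result is
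\[ -\sum_{n\geq 1}\big((n+a)^3\Li_0(q^np)-2n^3\Li_0(q^n)+(n-a)^3\Li_0(q^n/p)\big). \]
By \eqref{eq:shift} this proves \eqref{eq:Fa}.

Now let $d_{n,k}(a)$ be the coefficient of $q^n$ in $(H_k-F_k)^{(a)}$. We have $d_{n,0}=0$ for all $n$. By \eqref{eq:swap}, \eqref{eq:Sa} and \eqref{eq:Fa} we get
\[ d_{n,k}(a)=a^6\,d_{k,n}(1/a). \]
Suppose that $k\geq 1$ is minimal with $H_k\neq F_k$. Then $(H_k-F_k)^{(a)}=O(q^k)$. Its top coefficient in $a$ is $\Theta^{2k}P$ for a non-zero $P\in\BC[\wp,\wp',G_4]$ of weight at most $2k+4$, and $P=O(q^k)$. Write $P$ as a linear combination of the $\wp^i$ and $\wp^i\wp'$ with modular forms as coefficients. The constant terms in $q$ of these functions have distinct pole orders at $p=1$, so they are linearly independent. Hence each of the modular forms is $O(q^k)$. Their weights are at most $2k+4<12k$, so they vanish. This contradiction finishes the proof. \qed

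\begin{remark}
By \eqref{eq:anomTheta} we have $\partial_\A\theta=x\,\partial_y\theta$. Applying $\partial_\A$ to $\theta(\xi,y)=0$ gives $\partial_\A\xi=\xi\,\partial_y\xi$. This is the holomorphic anomaly equation
\[ \partial_\A\Phi_m=\frac{m^2}{2}\sum_{\substack{i+j=m\\ i,j\geq 1}}\frac{\Phi_i\Phi_j}{ij}-m^2\sum_{j\geq 1}\frac{\Phi_{m+j}\Phi_j}{(m+j)j}\,t^j. \]
Together with $\partial_{G_2}\Phi_m=0$ it determines how the coefficients of $\Phi_m$ transform under the Jacobi group. The first new coefficient appears in $\Phi_1=\Theta+\frac12\Theta^3(3\wp-\A^2)\,t+O(t^2)$.
\end{remark}

\section{Deformations and solutions of the second kind}
We first construct the solutions for the potentials $F^\bc$. We then show that there is at most one first order deformation in each index, and deduce Theorems~\ref{thm:second} and~\ref{thm:family}.

\subsection{Proof of Theorem~\ref{thm:family}(a)}
By \eqref{eq:IOP2} we have $M_{mn}\in\QJac_{0,(m+n)/2}$. The matrix $M$ is symmetric and equals $\diag(m/2)+O(q)$. With $K=\diag(m^2)$ we have
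\begin{equation}\label{eq:Mrel}
\ddot\phi=FK\phi,\qquad \dot M=\dot\phi\,\dot\phi^\top,\qquad [K,M]=K\phi\,\dot\phi^\top-\dot\phi\,\phi^\top K.
\end{equation}
The first two identities follow from the definitions. In the third, both sides are $O(q)$ and have the same derivative.

Let $T=(1-M\Lambda)^{-1}$ and $N=\Lambda T$. Then $N$ is symmetric, $T^\top=1+NM$ and $s=\phi^\top N\phi$. All sums converge $t$-adically, because each free summation index $m$ comes with a factor $t^m$. The series $s$, $(T\phi)_m$ and $(TM)_{mn}$ are holomorphic Fourier--Jacobi series, of weights $-2,-1,0$ and indices $0,\frac m2,\frac{m+n}2$. Define the scalars
\[ \alpha=\dot\phi^\top N\phi,\qquad\beta=\dot\phi^\top N\dot\phi,\qquad\gamma=\phi^\top KN\phi. \]
We have $\dot T=T\dot\phi\,\dot\phi^\top N$ and $[K,T]=T[K,M]N$. Using \eqref{eq:Mrel} we obtain
\begin{alignat*}{2}
1+\dot s&=(1+\alpha)^2, & \dot\alpha&=F\gamma+(1+\alpha)\beta,\\
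D_\tau(T\phi)&=(1+\alpha)\,T\dot\phi, & D_\tau(T\dot\phi)&=\beta\,T\dot\phi+F\,TK\phi,\\
D_\tau(TM)&=(T\dot\phi)(T\dot\phi)^\top,\qquad & KT\phi&=(1+\alpha)\,TK\phi-\gamma\,T\dot\phi.
\end{alignat*}
The three identities on the right combine to
\[ D_\tau\Big(\frac{T\dot\phi}{1+\alpha}\Big)=\frac{F}{(1+\alpha)^2}\,KT\phi. \]

The substitution $\tau\mapsto\tau+\frac{s}{2\pi i}$ is the ring automorphism
\[ U=\sum_{j\geq 0}\frac{s^j}{j!}D_\tau^j,\qquad U^{-1}=\sum_{j\geq 0}(1-U)^j. \]
Both $U$ and $U^{-1}$ preserve the weight, the index and the holomorphy of Fourier--Jacobi series, as well as the constant term of power series in $q$. By the chain rule, $UD_\tau=(1+\alpha)^{-2}D_\tau U$. Definition \eqref{eq:Fc} says that $UF^\bc=F/(1+\alpha)^4$. So $F^\bc=O(q)$ is a Fourier--Jacobi series of weight $4$ and index $0$.

Set $\Psi=U^{-1}(T\phi)$ and $\widetilde M=U^{-1}(TM)$. The identities above give $U\dot\Psi=T\dot\phi/(1+\alpha)$, and then
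\[ \ddot\Psi=F^\bc K\Psi,\qquad D_\tau\widetilde M=\dot\Psi\,\dot\Psi^\top. \]
The constant terms are
\[ \Psi_m=\frac{p^{m/2}-p^{-m/2}}{1-c_mt^m}+O(q),\qquad\widetilde M_{mn}=\frac{m\,\delta_{m,n}}{2(1-c_mt^m)}+O(q). \]
Hence $\Phi^\bc_m=\Psi_m$ for $m\geq 1$, which proves the claim on $\Phi^\bc_m$.

For $m,n\geq 1$ consider the holomorphic Fourier--Jacobi series
\[ \frac mn\big(\Psi_m\dot\Psi_n-\widetilde M_{mn}\big)\pm\widetilde M_{mn}. \]
Its derivative is $mnF^\bc\Psi_m\Psi_n\pm\dot\Psi_m\dot\Psi_n=D_\tau\Phi^\bc_{m,\pm n}$. Its constant term is $-m/(1-c_mt^m)$ if $m=n$ and the sign is negative, and is zero otherwise. Since $\Phi^\bc_{-m,-n}=\Phi^\bc_{m,n}$, this proves the claim on $\Phi^\bc_{m,n}$. \qed

\begin{lemma}\label{lem:linear}
The coefficient of $t^k$ in $F^\bc$ is $-c_kk^{-3}D_\tau^3(\phi_k^2)$ plus a term which depends only on $c_1,\ldots,c_{k-1}$.
\end{lemma}
\begin{proof}
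Work modulo $t^{k+1}$ and let $W=\phi_k^2$. The $c_j$ with $j>k$ do not appear, and $c_k$ enters $s$ only through the term $\frac2kc_kt^kW$. By \eqref{eq:Fc} it contributes $-\frac2kc_kt^k(2F\dot W+\dot FW)$ to $F^\bc$. Now use \eqref{eq:square}.
\end{proof}

\subsection{First order deformations}
\begin{prop}\label{prop:rigid}
Let $\ell\geq 1$ be an integer, and let $h\neq 0$ be a meromorphic quasi-Jacobi form of index $k\ell^2$, where $k>0$ is rational. Suppose that for infinitely many $m\geq 1$ we have
\[ h\cdot\phi_m(\ell z)^2=D_\tau Q_m \]
with a meromorphic quasi-Jacobi form $Q_m$. Then $k$ is an integer, and $h$ is a constant multiple of $D_\tau^3\big(\phi_k(\ell z)^2\big)$.
\end{prop}

The idea is that integration divides each shifted Fourier coefficient by a quadratic polynomial in $a$ whose roots move with $m$, while the poles of $Q_m^{(a)}$ in $a$ cannot move.

\begin{proof}
Since $\A(\ell z)-\ell\A(z)$ is a meromorphic Jacobi form, we have $f(\ell z)^{(a)}=f^{(\ell a)}(\ell z)$. We rename $\ell z$, $p^\ell$ and $\ell a$ as $z$, $p$ and $a$, and divide all indices by $\ell^2$. This leaves the formula for $\delta$ unchanged. The only difference from the case $\ell=1$ is that the exponents of $p$ and the indices are now rational numbers with bounded denominators.

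\medskip\noindent\emph{Step 1: A formal solution.}
By \eqref{eq:IOP1}, \eqref{eq:anomTheta} and the product formula for $\Theta$,
\[ \phi_m^{(a)}=\Res_{x=0}\,e^{max}\left(\frac{\Theta(x+z)}{\Theta(x)}\right)^m\in p^{m/2}\,\BC[a][[p^{-1},qp]]. \]
The coefficient of $q^0p^{m/2}$ is
\[ \beta_m(a)=\Res_{x=0}\frac{e^{m(a+1)x}}{(e^x-1)^m}=\binom{ma+m-1}{m-1}. \]
All roots of $\beta_m$ lie in $\frac1m\BZ$. Similarly, $F^{(a)}=\delta^2\Theta/\Theta$ lies in $\BC[a][[p^{-1},qp]]$ and has constant term $a^2(a+1)^2/4$.

In index $k/2$, the square of the eigenvalue $n+ra+ka^2/2$ of $\delta$ equals $k^2a^2(a+1)^2/4$ only for $(n,r)=(0,k/2)$. Hence the equation $\delta^2\chi=k^2F^{(a)}\chi$ has a unique solution
\[ \chi=p^{k/2}(1+\cdots)\in p^{k/2}\,\BC(a)[[p^{-1},qp]] \]
of index $k/2$. The leading term of $\delta^3(\chi^2)$ is $(ka(a+1))^3p^k$. So we can choose $c\in\BC(a)$ such that the coefficient of $q^0p^k$ in
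\[ \rho=h^{(a)}-c\,\delta^3(\chi^2) \]
vanishes.

\medskip\noindent\emph{Step 2: We have $\rho=0$.}
Suppose instead that $\rho$ has leading term $\lambda(a)q^np^r$. Let $m>k$ be as in the hypothesis. By \eqref{eq:J}, applied to $\delta$ with $W=\chi^2$ and $V=(\phi_m^{(a)})^2$, we have
\[ \rho\cdot(\phi_m^{(a)})^2=\delta\big(Q_m^{(a)}-c\,J_m\big). \]
Let $\gamma_m(a)$ be the coefficient of $q^np^{r+m}$ in $Q_m^{(a)}-cJ_m$. Then
\begin{equation}\label{eq:resonance}
\lambda\,\beta_m^2=e_m\,\gamma_m,\qquad e_m(a)=ma(a+1)+n+ra+ka^2.
\end{equation}

We claim that the poles of $\gamma_m$ lie in a finite set $\Sigma$ independent of $m$. Indeed, the coefficient of $q^np^{r+m}$ in $J_m$ is a $\BC[a]$-linear combination of a fixed finite set of coefficients of $\chi^2$. Next, let $P\in\CR$ be a denominator of $h$. By Lemma~\ref{lem:basic}(c) the denominator of $PQ_m$ does not involve $\A$. So the coefficients of $Q_m^{(a)}$ can only have poles at the roots of the leading coefficient of $P^{(a)}$. This proves the claim.

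Add the zeros and poles of $\lambda$ to $\Sigma$. By \eqref{eq:resonance}, every root of $e_m$ outside $\Sigma$ lies in $\frac1m\BZ$. As $m\to\infty$, the two roots of $e_m$ tend to $0$ and $-1$.

Assume $n\neq 0$. Then the root $a_m\to0$ is non-zero, so it lies outside $\Sigma$ for large $m$. Thus $ma_m$ is an integer. As $ma_m\to-n$, we get $a_m=-n/m$ for large $m$. But
\[ e_m(-n/m)=-\frac nm\Big(r-n-\frac{kn}{m}\Big) \]
vanishes for at most one $m$. Hence $n=0$.

The second root is then $a_m=-(m+r)/(m+k)$. If $r\neq k$, it differs from $-1$, so it lies outside $\Sigma$ for large $m$. Thus
\[ -ma_m=m+r-k-\frac{k(r-k)}{m+k} \]
is an integer for infinitely many $m$. This is impossible, since the last term is non-zero and tends to zero. So $(n,r)=(0,k)$, contrary to the choice of $c$. We have shown that
\begin{equation}\label{eq:h}
h^{(a)}=c\,\delta^3(\chi^2),\qquad c\neq 0.
\end{equation}

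\medskip\noindent\emph{Step 3: The number $k$ is an integer.}
Specialize $a$ to a general non-real number and put $Y(z)=e^{kaz/2}\,\chi|_{q=0}$. On the coefficient of $q^0$ in index $\mu$ the operator $\delta$ acts by $a(D_z+\mu a)$. The equation for $\chi$ becomes
\begin{equation}\label{eq:hyp}
D_z^2Y=k^2\Big(\frac{(1+a)^2}{4}+\frac{a}{p-1}\Big)Y.
\end{equation}
Comparing coefficients gives $Y=p^{k(1+a)/2}\,{}_2F_1(-k,-ka;1-k-ka;p^{-1})$. By Gauss's summation formula,
\[ \lim_{z\to0^+}Y(z)=\frac{\Gamma(1-k-ka)}{\Gamma(1-k)\,\Gamma(1-ka)}. \]
Suppose $k\notin\BZ$, so that this limit is non-zero. The potential in \eqref{eq:hyp} has a simple pole at $z=0$, so the local exponents are $0$ and $1$, and every holomorphic solution vanishes there. Hence $Y=Y_0+Y_1\log z$, where $Y_0$ and $Y_1$ are holomorphic at $0$ and $Y_1$ is a non-zero solution of \eqref{eq:hyp}. By \eqref{eq:h} the function $D_z^3(Y^2)$ is meromorphic at $z=0$. The coefficient of $(\log z)^2$ gives $D_z^3(Y_1^2)=0$. As $Y_1(0)=0$, this forces $Y_1$ to be a multiple of $z$, which does not solve \eqref{eq:hyp}. So $k\in\BZ$.

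\medskip
By the uniqueness of $\chi$ we now have $\phi_k^{(a)}=\beta_k\chi$. Then \eqref{eq:h} shows that $\big(h/D_\tau^3(\phi_k^2)\big)^{(a)}$ lies in $\BC(a)$, and we conclude by Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:second} and~\ref{thm:family}}
Part (b) of Theorem~\ref{thm:family} is the case $\ell=1$ of the following statement.

\begin{prop}\label{prop:classify}
Let $H=F(\ell z)+O(t)$ be a Fourier--Jacobi series of weight $4$ and index $0$. Suppose that for infinitely many $m\geq 1$ a non-zero Fourier--Jacobi series solves $D_\tau^2\psi=m^2H\psi$. Then $H=F^\bc(\ell z,\tau,t^{\ell^2})$ for a unique $\bc$.
\end{prop}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:linear}, since $D_\tau^3(\phi_k^2)\neq 0$ by Lemma~\ref{lem:basic}(a). For existence, assume by induction on $j\geq 1$ that for some $\bc$ we have
\[ H-F^\bc(\ell z,\tau,t^{\ell^2})=h\,t^j+O(t^{j+1}). \]
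Let $\psi$ be a solution for one of the given $m$. We divide it by a power of $t$ and by a constant. By Lemma~\ref{lem:basic}(b) we can then assume $\psi=\phi_m(\ell z)+O(t)$.

Let $f_i$ be the coefficient of $t^i$ in $\psi-\Phi^\bc_m(\ell z,\tau,t^{\ell^2})$. It has index $m\ell^2/2+i$. If the first non-zero $f_i$ had $i<j$, it would solve $D_\tau^2f_i=m^2F(\ell z)f_i$, contrary to Lemma~\ref{lem:basic}(b). So the coefficient of $t^j$ in the differential equation reads
\[ D_\tau^2f_j-m^2F(\ell z)f_j=m^2h\,\phi_m(\ell z). \]
Multiplying by $\phi_m(\ell z)$ we get
\[ m^2h\,\phi_m(\ell z)^2=D_\tau\big(\phi_m(\ell z)\,\dot f_j-\dot\phi_m(\ell z)\,f_j\big). \]
By Proposition~\ref{prop:rigid}, either $h=0$, or $k=j/\ell^2$ is an integer and $h$ is a multiple of $D_\tau^3(\phi_k(\ell z)^2)$. In the second case Lemma~\ref{lem:linear} lets us remove $h$ by changing $c_k$.
\end{proof}

By Theorem~\ref{thm:first} and its proof, the potential $\BF$ satisfies the hypothesis of Proposition~\ref{prop:classify} with $\ell=1$. So $\BF=F^\bc$ for some $\bc$. The series $\Phi_m$ and $\Phi^\bc_m$ solve the same equation and agree at $t=0$, hence they are equal by Lemma~\ref{lem:basic}(b). Their constant terms in $q$ show that $c_m=1$ for all $m$. This proves Theorem~\ref{thm:family}(c). Theorem~\ref{thm:second} now follows from Theorem~\ref{thm:family}(a). \qed

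\section{The equation attached to a general Jacobi form}
\subsection{The case $m=2$}
\begin{prop}\label{prop:theta}
Let $g\neq 0$ be a meromorphic Jacobi form of weight $-1$. Suppose that a non-zero meromorphic quasi-Jacobi form $\psi$ satisfies $D_\tau^2\psi=4\,\frac{D_\tau^2g}{g}\,\psi$. Then $g$ is a constant multiple of $\Theta(\ell z)$ for an integer $\ell\geq 1$.
\end{prop}
\begin{proof}
Let $\mu$ and $\nu$ be the indices of $g$ and $\psi$. Throughout, $\tau$ is general and a prime denotes $D_z$. The parity in $z$ of each generator of $\CR$ is that of its weight, so $g$ is odd.

\medskip\noindent\emph{Step 1: The divisor of $g$.}
The denominator of $D_\tau^2g/g$ does not involve $\A$. By Lemma~\ref{lem:basic}(c), $\psi$ is therefore a polynomial in $\A$. We have
\begin{equation}\label{eq:m2}
\delta^2\psi^{(a)}=4\,\frac{\delta^2g}{g}\,\psi^{(a)}.
\end{equation}
Suppose that $g$ and $\psi^{(a)}$ have orders $n$ and $n_1$ along a curve $z=\zeta(\tau)$, for general $a$. Since $(D_\tau+aD_z)(z-\zeta)=a-\dot\zeta\neq 0$, the most singular terms in \eqref{eq:m2} give $n_1(n_1-1)=4n(n-1)$. Equivalently,
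\[ (4n-2)^2-(2n_1-1)^2=3, \]
so $n,n_1\in\{0,1\}$. Thus $g$ and $\psi^{(a)}$ are holomorphic in $z$, and $g$ has $2\mu$ simple zeros modulo $\Gamma_\tau$. One of them is $z=0$, so $\mu>0$. The top coefficient in $a$ of $\psi^{(a)}$ is holomorphic and has $2\nu$ zeros, so $\nu\geq 0$. The top powers of $a$ in \eqref{eq:m2} give $\nu^2=4\mu^2$. Hence $\nu=2\mu$.

\medskip\noindent\emph{Step 2: The shape of $\psi$.}
Put $L=g'/g$, $E=\dot g/g$ and $P=\delta g/g=\mu a^2+La+E$. Note that $E'=\dot L$ and that $L-2\mu\A$ is elliptic. The quotient $u=\psi/g^2$ has index $0$, and \eqref{eq:m2} becomes
\begin{equation}\label{eq:u}
\delta^2u^{(a)}+4P\,\delta u^{(a)}-2\,(a^2L'+2a\dot L+\dot E)\,u^{(a)}=0.
\end{equation}
Write $u=u_0\A^d+u_1\A^{d-1}+\cdots$ with elliptic $u_i$ and $u_0\neq 0$. The coefficient of $a^{d+3}$ in \eqref{eq:u} gives $u_0'=0$. The coefficient of $a^{d+2}$ then says that
\[ 2\mu\dot u_0\,z+2\mu\,(d\,u_0\A+u_1)-u_0L \]
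is independent of $z$. Translating $z$ by $2\pi i$ gives $\dot u_0=0$, and translating by $2\pi i\tau$ gives $d=1$. We normalize $u_0=2\mu$. Then $u-L$ is independent of $z$. It has weight $1$, so it is odd and hence zero. Therefore $u^{(a)}=2\mu a+L$.

\medskip\noindent\emph{Step 3: The Weierstrass equation.}
The coefficients of $a^2$ and $a$ in \eqref{eq:u} now read
\[ 4\mu\dot L=L''+2LL',\qquad 4\mu\dot E=2\dot L'+4EL'. \]
The first equation integrates to
\begin{equation}\label{eq:heat}
4\mu E=L'+L^2+e(\tau)
\end{equation}
for some function $e$. Substituting into the second equation, and eliminating $\dot L$ with the first, we get
\begin{equation}\label{eq:weier}
L'''+6(L')^2+4eL'=4\mu\dot e.
\end{equation}
So the non-constant elliptic function $V=-L'-e/3$ satisfies $V''=6V^2+\mathrm{const}$. It is therefore a translate of the Weierstrass function of a lattice $\Gamma\supset\Gamma_\tau$. The poles of $V$ are the zeros of $g$, and they include $0$. Hence the zero set of $g$ is $\Gamma$, and $\Gamma/\Gamma_\tau$ is a group of order $2\mu$.

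As $\tau$ is general, this group consists of those $2\mu$-torsion points along which $g$ vanishes identically. By the modularity of $g$ it is stable under $\mathrm{SL}_2(\BZ)$, so it is the group of all $\ell$-torsion points for some $\ell$. It follows that $g=\kappa(\tau)\,\Theta(\ell z)$.

Finally, $\Theta(\ell z)$ also satisfies the hypothesis, with $\psi=\phi_2(\ell z)$, and it has the same $L$ and $\mu$ as $g$. Since $L'$ is not constant in $z$, equation \eqref{eq:weier} determines $e$ from $L$. Then \eqref{eq:heat} determines $E$. Hence $\kappa$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
By Theorem~\ref{thm:family}(a), (iii) implies (i), and (i) clearly implies (ii). Assume (ii). The first non-zero coefficient of the solution for $m=2$ satisfies the equation of Proposition~\ref{prop:theta} for $g_0$. So $g_0=\kappa\,\Theta(\ell z)$ with $\kappa\in\BC^\ast$. By Proposition~\ref{prop:classify} there is a sequence $\bc$ with
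\[ D_\tau^2g/g=F^\bc(\ell z,\tau,t^{\ell^2}). \]
The difference $g-\kappa\,\Phi^\bc_1(\ell z,\tau,t^{\ell^2})$ solves the equation for $m=1$ and is $O(t)$. Its first non-zero coefficient would have index larger than $\ell^2/2$, contrary to Lemma~\ref{lem:basic}(b). So the difference vanishes, which is (iii). \qed

\begin{thebibliography}{99}
\small
\bibitem{AG} D.~Adler and V.~Gritsenko, \emph{Elliptic genus and modular differential equations}, arXiv:2209.00038.
\bibitem{Aoki} H.~Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. 40 (2000).
\bibitem{Bryan} J.~Bryan, \emph{The Donaldson--Thomas partition function of the banana manifold}, with an appendix with S.~Pietromonaco, arXiv:1902.08695.
\bibitem{CFG} F.~Cl\'ery, C.~Faber and G.~van der Geer, \emph{Covariants of binary sextics and vector-valued Siegel modular forms of genus two}, Math. Ann. 369 (2017), arXiv:1606.07014.
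\bibitem{Dub} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.
\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.
\bibitem{GT} F.~Gesztesy and G.~Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. 124 (1996), 1831--1840.
\bibitem{GP} S.~Ghazouani and L.~Pirio, \emph{Moduli spaces of flat tori and elliptic hypergeometric functions}, arXiv:1605.02356.
\bibitem{IOP} J.-W.~van Ittersum, G.~Oberdieck and A.~Pixton, \emph{Gromov--Witten theory of K3 surfaces and a Kaneko--Zagier equation for Jacobi forms}, Selecta Math. 27 (2021), arXiv:2007.03489.
\bibitem{KK} M.~Kaneko and M.~Koike, \emph{On modular forms arising from a differential equation of hypergeometric type}, Ramanujan J. 7 (2003), 145--164.
\bibitem{KZ} M.~Kaneko and D.~Zagier, \emph{Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials}, AMS/IP Stud. Adv. Math. 7 (1998), 97--126.
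\bibitem{MW} T.~Mano and H.~Watanabe, \emph{Twisted cohomology and homology groups associated to the Riemann--Wirtinger integral}, Proc. Amer. Math. Soc. 140 (2012).
\bibitem{McM} C.~McMullen, \emph{Foliations of Hilbert modular surfaces}, Amer. J. Math. 129 (2007).
\bibitem{ST} Y.~Sakai and H.~Tsutsumi, \emph{On modular forms of rational weight satisfying the canonical second-order linear modular differential equation}, arXiv:2605.23383.
\bibitem{YYR} A.~A.~Yurova, A.~V.~Yurov and M.~Rudnev, \emph{Darboux transformation for classical acoustic spectral problem}, Int. J. Math. Math. Sci. 2003, no.~49, 3123--3142.
\end{thebibliography}

\end{document}
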